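# Static black holes in Einstein-dilaton-Gauss-Bonnet gravity: Existence, mode stability, and the exact onset of a polar instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringdown tests of a theory of gravity presuppose that its black holes are stable. In Einstein-dilaton-Gauss-Bonnet gravity, the evidence for this comes from numerical spectra of a few multipoles and from short-wavelength limits. Here we treat static black holes analytically, with no expansion in the coupling $\alpha$. In terms of the horizon radius $r_h$ and the horizon value $\phi_h$ of the dilaton, we prove that **(i)** the black holes exist, and have no growing axial mode, on the whole range $r_h^4>6\alpha^2e^{2\phi_h}$ allowed by horizon regularity; **(ii)** they have no growing polar mode with $l\ge1$ if $r_h^4\ge\frac{27}{4}\alpha^2e^{2\phi_h}$; and **(iii)** otherwise every sufficiently high polar multipole is unstable, with a growth rate at least proportional to $l$. The criterion in (ii) is thus necessary and sufficient for nonspherical mode stability.

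## I. Introduction

Gravitational-wave detectors now observe newly formed black holes (BHs) as they relax to equilibrium [1]. The quasinormal modes (QNMs) that govern this stage can discriminate between general relativity (GR) and its extensions [2], provided that no mode grows in time.

A standard example of such an extension is Einstein-dilaton-Gauss-Bonnet (EDGB) gravity [3]. In geometric units its action is

$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2+\tfrac14 f\,\mathcal R^2_{\rm GB}\Big],\qquad f=\alpha e^\phi,\quad\alpha>0,\tag{1}$$

with $\mathcal R^2_{\rm GB}$ the Gauss-Bonnet invariant. The static BHs of this theory were found numerically in Ref. [3]. Up to scalings they form a family labeled by

$$\gamma_h=\alpha e^{\phi_h}/r_h^2,\qquad 0<\gamma_h<1/\sqrt6\approx0.408 .\tag{2}$$

Their radial perturbations were studied in Refs. [4], and their axial perturbations in Ref. [5]. Blázquez-Salcedo *et al.* [6] computed axial and polar QNMs, found no unstable mode with $l\ge2$, and took this as strong evidence of stability throughout the domain of existence. A later computation for $l\le3$ [7] supported stability, except on a short, radially unstable branch beyond the minimum mass. Numerical spectra are now available for rapidly rotating BHs as well (see Ref. [8] for a review).

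On the analytical side, the quadratic action of Horndeski gravity gives necessary conditions for stability at short wavelengths [9,10]. These have been checked perturbatively in the Gauss-Bonnet coupling [11]. In the axial sector they are also sufficient [12], but they still have to be verified on the background. Instabilities at large $l$ are known in higher dimensions [13], and were found numerically for the spontaneously scalarized BHs of other coupling functions [14,15]. To our knowledge, no such instability has been reported for the theory (1), and polar stability has not been proved at any nonzero coupling.

We settle the question for all nonspherical modes. Let

$$\gamma_*=2/\sqrt{27}\approx0.385 .\tag{3}$$

**Theorem.** *For each $\gamma_h$ in the range (2), the horizon data (11) below extend to a static, asymptotically flat BH. It has the following properties.*

*(a) There is no growing axial mode.*

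*(b) If $\gamma_h\le\gamma_*$, there is no growing polar mode with $l\ge1$. If $\gamma_h\le1/9$, there is none with $l=0$ either.*

*(c) If $\gamma_h>\gamma_*$, there are $l_0$ and $\Gamma_0>0$ such that every $l\ge l_0$ has a polar mode growing as $e^{\Gamma_lt}$, with $\Gamma_l\ge\Gamma_0\,l$.*

The nonspherical stability inferred in Ref. [6] therefore holds up to $\gamma_*$ and fails beyond it. The proof uses no numerical solutions. All decimals in it are rounded elementary bounds.

## II. Framework

The field equations of (1) can be written as

$$\delta^{acde}_{bijk}R^{ij}{}_{cd}\big(\delta^k_e-\nabla^k\nabla_ef\big)=\delta^a_b(\partial\phi)^2-2\partial^a\phi\,\partial_b\phi,\qquad \Box\phi=-\tfrac14f\,\mathcal R^2_{\rm GB}.\tag{4}$$

### A. Static BHs

We use the proper radial distance $s$, so that the metric is

$$-N^2dt^2+ds^2+r^2d\Omega^2 .\tag{5}$$

A prime denotes $d/ds$. With $a=N'/N$ and $b=r'/r$, define the dimensionless quantities

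$$\begin{gathered}B=r'^2,\quad\kappa=1-B,\quad T=r^2ab,\quad\mu=rr'',\quad\nu=-r^2N''/N,\\ \gamma=f/r^2,\quad v=-\phi'/b,\quad w=\gamma v,\quad E=Bv^2/4,\quad\epsilon=E/\kappa .\end{gathered}\tag{6}$$

For Schwarzschild, $\kappa=\nu=2T=2\mu=2M/r$. The eigenvalues of $\delta^a_b-\nabla^a\nabla_bf$ are

$$F=1-f'',\qquad G=1-af'=1+Tw,\qquad H=1-bf'=1+Bw .\tag{7}$$

Setting $\mathcal K=\kappa\nu+2T\mu=r^4\mathcal R^2_{\rm GB}/8$, Eqs. (4) become

$$2TH=\kappa G+E,\qquad 2\mu H=\kappa F-E,\qquad \nu H=TF+\mu G+E,\tag{8}$$

$$r\partial_rB=2\mu,\qquad r\partial_r\gamma=-(2+v)\gamma,\qquad B\,r\partial_rv=2\gamma\mathcal K-(T+\mu+B)v .\tag{9}$$

The following combinations recur throughout:

$$\begin{gathered}q=2T\gamma,\qquad x=\sqrt3\,q,\qquad\beta=\frac{\kappa\gamma}H=\frac q{G+\epsilon},\qquad\varrho=\frac FG,\\ Z_s=1-\beta(G\beta+2q),\qquad Z_t=1-\beta(F\beta+4\mu\gamma).\end{gathered}\tag{10}$$

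Note that $G=1+qv/2$. At the horizon, $B=0$, regularity requires $\mu=T$. The root connected to Schwarzschild is

$$F_h=G_h=\frac2{1+\sqrt{1-6\gamma_h^2}},\qquad v_h=3q_h=3G_h\gamma_h,\qquad x_h^2=2(G_h-1).\tag{11}$$

The range (2) corresponds to $0<x_h^2<2$, and $\gamma_h=\gamma_*$ corresponds to $x_h=1$.

The solutions are not known in closed form. We use instead two sets of bounds, which are proved in Appendix A.

**Lemma 1.** *The data (11) extend to an asymptotically flat solution along which $B$ increases from $0$ to $1$. It satisfies*

$$0<\mu\le T,\qquad0<F\le G<2,\qquad1\ge Z_t\ge Z_s\ge\frac{2-x^2}{2+x^2},\tag{12}$$

$$3q\le\kappa v,\quad q\le q_h\kappa^3,\quad\gamma\le\gamma_h\kappa^2,\quad v\le v_h\kappa e^{-B},\quad\frac{dE}{dB}\le\frac34x^2 .\tag{13}$$

**Lemma 2.** *If $\gamma_h\le\gamma_*$, then $x\le1$ and*

$$Bx\le\tfrac17(1-x),\qquad E\le\tfrac3{28}(1-x),\qquad F\ge\tfrac12 .\tag{14}$$

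### B. Master equations

We expand the perturbations in spherical harmonics and write $L=l(l+1)$ and $\lambda=L-2$. The equations of this subsection are derived in Appendix B.

An axial perturbation with $l\ge2$ and time dependence $e^{-i\omega t}$ is determined by one function $Z$, which obeys

$$\Big(\frac{NZ'}{r^2F}\Big)'-\frac{\lambda N}{r^4H}Z+\frac{\omega^2}{Nr^2G}Z=0 .\tag{15}$$

A polar perturbation is determined by a gravitational variable $\eta$ and a dilaton variable $P$. We choose them so that the kinetic term is diagonal. The reduced action is then

$$\int dt\,ds\,\Big[\frac{r^2}{2N}\Big(\frac{\lambda F}L\dot\eta^2+Z_t\dot P^2\Big)-Nr^2U\Big],\tag{16}$$

$$\begin{aligned}r^2U={}&\frac{\lambda G}{2L}r^2(\eta'-\Theta)^2+\tfrac12Z_sr^2\Pi^2+Cr^2b\,\Pi P+\lambda\sigma(Gy-\nu\gamma P)\\&-\big[(\lambda+3\kappa)q+(T+2B)v\big]yP+\big(\tfrac12L-\gamma\mathcal K+BC_0\big)P^2 .\end{aligned}\tag{17}$$

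Here $y$ is fixed by the algebraic constraint

$$\Delta\,(y+\chi P)+\tfrac12(B-T)vZ_tP=\tfrac12F\lambda\eta,\tag{18}$$

and

$$\sigma=\eta-\beta P,\qquad\Pi=P'-bvy,\qquad\Theta=-b\Big[d\,(y+\chi P)-\frac{vZ_t}{2H}P\Big].\tag{19}$$

The coefficients are

$$\begin{gathered}m=3\kappa+\frac EH,\qquad\Delta=H(\lambda+m),\qquad d=2-\beta v,\qquad\chi=\frac{\mu\gamma+F\beta/2}H,\\ S=\frac v{2H}+\beta(1+v),\qquad C_0=S\big[v-q(1+v)-\tfrac12GS\big],\\ C=(1-Z_s)(1+v)+\frac{\beta v}{2H}(2G-2H+\epsilon).\end{gathered}\tag{20}$$

The denominator $\Delta$ is positive for all $l\ge1$. In GR it is Zerilli's factor $\lambda+6M/r$. For $l=1$, $\eta$ is pure gauge and drops out. For $l=0$, the two terms containing $1/L$ are omitted and $\eta=\Theta=0$.

### C. Growing modes

Let $dr_*=ds/N$. As in Ref. [6], a mode has master functions that behave as $e^{-i\omega r_*}$ at the horizon and as $e^{i\omega r_*}$, up to powers of $r$, at infinity. It is *growing* if ${\rm Im}\,\omega>0$.

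For a growing mode, the master functions and their $r_*$ derivatives decay exponentially at both ends. Contracting the polar equations with $(\bar\eta,\bar P)$ and integrating by parts gives

$$\omega^2\int ds\,\frac{r^2}{2N}\Big(\frac{\lambda F}L|\eta|^2+Z_t|P|^2\Big)=\int ds\,Nr^2U,\tag{21}$$

where $U$ is read as a Hermitian form. The integral on the left is positive by Lemma 1. If the right side is nonnegative, $\omega$ is real, which is a contradiction. Since the coefficients are real, it suffices to study $U$ on real fields.

## III. Stability and instability of EDGB black holes

### A. Axial modes

Multiplying Eq. (15) by $\bar Z$ and integrating gives

$$\omega^2\int\frac{|Z|^2}{Nr^2G}\,ds=\int\Big(\frac{N|Z'|^2}{r^2F}+\frac{\lambda N|Z|^2}{r^4H}\Big)ds .$$

Growing modes are therefore absent if $F,G,H>0$, which is the criterion of Ref. [12]. Lemma 1 establishes it on the whole family. The axial dipole does not propagate, so part (a) follows.

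### B. Polar modes above the threshold

Define $J=2TF+E$ and

$$\mathcal A=\gamma^2\Big(\frac{4\mu\nu}F+\frac{J^2}{FGH}\Big),\qquad y_0=\frac{\gamma J}{2GH},\qquad\hat y=y-y_0P .\tag{22}$$

The last of Eqs. (8) gives

$$\frac2F(Hy+\mu\gamma P)(Gy-\nu\gamma P)-qyP=\frac{2GH}F\hat y^2-\tfrac12\mathcal AP^2 .$$

Eliminating $\lambda\sigma$ with Eq. (18), we obtain

$$\begin{aligned}\lambda\sigma(Gy-\nu\gamma P)-\lambda qyP={}&\frac{2\Delta}\varrho\hat y^2-\tfrac12(\lambda+m)\mathcal AP^2+mqyP\\&+\Big[m\beta+\frac{(B-T)vZ_t}F\Big](Gy-\nu\gamma P)P .\end{aligned}\tag{23}$$

Thus, in terms of $(\hat y,P,\Pi)$, the multipole number enters $r^2U$ only through nonnegative squares and the single term $\frac12\lambda(1-\mathcal A)P^2$. At the horizon $\mu=T=G/2$ and $\nu=J=G^2$, so that

$$\mathcal A_h=x_h^2 .$$

Suppose that $\gamma_h>\gamma_*$. Then $\mathcal A>1$ on an interval outside the horizon. Choose a smooth $P\ne0$ with compact support in this interval, and set $\eta=2H(y_0+\chi)P/F$. Neither function depends on $l$. Equation (18) gives $\hat y=O(1/\lambda)$, and hence

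$$\int Nr^2U\,ds=-\frac\lambda2\int N(\mathcal A-1)P^2\,ds+O(1).$$

The kinetic integral in Eq. (21) stays bounded. For all large $l$, the infimum of the quotient of the two integrals is therefore at most $-\Gamma_0^2l^2$, with some fixed $\Gamma_0>0$.

It remains to show that this infimum is attained. Fix $l$, and use the fields $\mathbf u=r(\eta,P)$ and the coordinate $r_*$. The kinetic matrix ${\rm diag}(\lambda F/L,Z_t)$ and the gradient matrix ${\rm diag}(\lambda G/L,Z_s)$ are bounded and uniformly positive by Lemma 1. All other terms contain at most one derivative. Their coefficients are $O(B)$ at the horizon and $O(1/r)$ at infinity, so these terms are weakly continuous on the Sobolev space $H^1(\mathbb R)$.

A minimizing sequence of unit kinetic norm is consequently bounded in $H^1$. A weak limit has norm at most one, and its potential energy is at most the infimum. Since the infimum is negative, the norm equals one and the limit is a minimizer.

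The minimizer is a smooth, square-integrable solution with $\omega=i\Gamma_l$ and $\Gamma_l\ge\Gamma_0l$. The two matrices coincide at both ends, so square integrability selects the ingoing and outgoing behaviors $e^{-\Gamma_l|r_*|}$. This proves part (c).

The instability needs no special data at the horizon. It is excited by any smooth, compactly supported $\mathbf u$ that starts at rest and is not orthogonal to the minimizer.

### C. Polar modes up to the threshold

Now let $\gamma_h\le\gamma_*$. The form $U$ need not be pointwise positive near the horizon, so we use an $S$-deformation [16]. We add to $Nr^2U$ the total derivative

$$\tfrac12\big(Nr^2b\,\varsigma P^2\big)',\qquad\varsigma=cv+c_0,\tag{24}$$

with constant $c$ and $c_0$. Its integral vanishes for a growing mode. By Eq. (9), it replaces $C$ by $C+\varsigma$ in $r^2U$ and adds

$$Bv\varsigma\,yP+\big[c\gamma\mathcal K+\tfrac12c_0(T+\mu+B)\big]P^2 .$$

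Completing the square in $\Pi$ then costs $\mathcal WP^2$, where

$$\mathcal W=\frac{B(C+\varsigma)^2}{2Z_s}.$$

For $l\ge2$ we take $\varsigma=3v$, insert Eq. (23), and complete the square in $\hat y$ as well. The deformed $r^2U$ becomes a sum of three nonnegative squares and $VP^2$, with

$$V=1+\tfrac12\lambda(1-\mathcal A)+V_1+V_2+BC_0-\frac{\varrho R_1^2}{8\Delta}-\mathcal W .\tag{25}$$

Here

$$\begin{aligned}V_1&=2\gamma\mathcal K-\tfrac12m\mathcal A-m\beta\nu\gamma,&V_2&=y_0R_0+(T-B)vZ_t\,y_1/\varrho,\\R_0&=qE/H+mG\beta-(T+2B)v+3Bv^2,\quad&R_1&=R_0+(B-T)vZ_t/\varrho,\end{aligned}\tag{26}$$

and $y_1=\nu\gamma/G-y_0=\gamma(2\mu G+E)/(2GH)$.

Lemma 2 allows every term to be bounded by a function of $x\in[0,1]$ alone. In Appendix C we show that $\mathcal A\le1$ and

$$\begin{gathered}V_1-2\mathcal A\ge-1.91x^2-0.33x(1-x),\qquad V_2\ge-0.21(1-x),\\BC_0\ge-0.36x(1-x),\qquad\frac{\varrho R_1^2}{8\Delta}\le0.165,\qquad\mathcal W\le\frac{9(1-x)(1+x^2)^2}{4-x^4}.\end{gathered}\tag{27}$$

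Since $\lambda\ge4$, it follows that

$$V\ge2.835-1.91x^2-(1-x)\,\Phi(x),\qquad\Phi=0.21+0.69x+\frac{9(1+x^2)^2}{4-x^4}.\tag{28}$$

The function $\Phi$ is convex, because its Taylor coefficients are nonnegative. A linear upper bound on an interval therefore needs checking only at the endpoints:

| Interval | Upper bound on $\Phi$ | Lower bound on $V$ |
|---|---|---|
| $[0,\,0.6]$ | $4.11x+2.46$ | $2.2x^2-1.65x+0.375$ |
| $[0.6,\,0.8]$ | $12.9x-2.81$ | $10.99x^2-15.71x+5.645$ |
| $[0.8,\,1]$ | $27x-14.09$ | $25.09x^2-41.09x+16.925$ |

All three quadratics have negative discriminant. Hence $V>0$, and Eq. (21) excludes growing modes for every $l\ge2$. The dipole and the monopole are treated in Appendix C with other choices of $\varsigma$. This completes part (b).

## IV. Discussion and conclusions

A static EDGB BH has no growing nonspherical mode if and only if

$$r_h^4\ge\tfrac{27}4\,\alpha^2e^{2\phi_h}.$$

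This is strictly stronger than the regularity condition, in which $27/4$ is replaced by $6$. On the stable side, the conserved energy of (16) is nonnegative. On the unstable side, the growth rates are unbounded, so the linearized evolution is ill posed in Sobolev norms. The Gauss-Bonnet term is then an order-one correction at the horizon, and higher-curvature terms omitted from (1) could modify the outcome.

The threshold can be compared directly with short-wavelength calculations. The large-$l$ limit of Eqs. (16) and (23) gives the product of the two squared angular propagation speeds at the horizon,

$$c_+^2c_-^2=\frac{G_h^2(3-2G_h)}{2-G_h},$$

which changes sign at $\gamma_*$. The instability is thus of the angular type found for scalarized BHs in Refs. [14,15]. Reference [15] observed numerically in such a model that stability is first lost at large $l$. For EDGB BHs, part (b) proves that no multipole $l\ge1$ becomes unstable earlier.

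Some questions remain open.

- We have proved radial stability only for $\gamma_h\le1/9$. Beyond that value it still rests on Refs. [4,7].
- We have not converted $\gamma_*$ into a value of $\zeta=\alpha/M^2$. The radially unstable branch is very short, $0.69127<\zeta<0.691372$ [7], whereas $\gamma_h>\gamma_*$ covers a third of the range of $\sqrt{1-6\gamma_h^2}$. We therefore expect the new instability to affect radially stable BHs too, but we have not proved this.
- The theorem does not address decay rates, nonlinear stability, or rotation.

## Appendix A: Static backgrounds

### 1. Identities

Equations (6)–(9) give

$$\kappa\nu=4T\mu+\frac EH(\kappa+T-\mu),\qquad F=2-G-Bw(2+v)+2\gamma^2\mathcal K,\tag{A1}$$

$$-r\partial_r\ln q=\frac\nu T+1+v+\frac{T-\mu}B .\tag{A2}$$

The first of Eqs. (8) gives $T=(\kappa+E)/(2-w+3Bw)$. Solving the second of Eqs. (A1) for $F$ yields

$$FZ_s=2-G-Bw(2+v)+\frac{\gamma^2E}H\Big(2\kappa-4T+\frac EH\Big),\tag{A3}$$

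$$(G-F)Z_s=q(v-3q)+Bw(2+v)+\frac{\gamma^2E}H\Big(12T-2\kappa-\frac{2E}H\Big).\tag{A4}$$

Thus (9) is a closed system for $(B,\gamma,v)$. Conversely, the Bianchi identity ensures that the $\nu$ of Eq. (8) equals $-r^2N''/N$ as long as $\beta v\ne2$. This holds below, since $\beta v\le w<1$.

### 2. Proof of Lemma 1

*Local existence.* We use the Briot-Bouquet theorem [17]. It states that an analytic system $B\,du/dB=h(B,u)$ with $h(0,u_0)=0$ has a unique analytic solution through $u_0$ if no eigenvalue of $\partial_uh(0,u_0)$ is a positive integer.

Take $u=(\gamma,v)$. At $B=0$ the first component of $h$ vanishes. The second equals $-(v-3q)/(2-G)$, with $q=2\gamma/(2-\gamma v)$. At the point (11) the eigenvalues are $0$ and $-1$, so the theorem applies. The functions $r$ and $N^2/B$ are then analytic in $B$, and the horizon is regular.

Consider the maximal interval on which

$$\mu>0,\qquad\kappa+T-\mu>0,\qquad0<w<1,\qquad x^2<2 .$$

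We derive the bounds there, and then show that none of these conditions can fail.

*Step 1: the lower bound on $v$.* Equation (A1) gives $\nu/T\ge4\mu/\kappa$ and $\mathcal K\ge6T\mu$. By Eqs. (9) and (A2),

$$B\,r\partial_r\ln\frac{\kappa v}{3q}\ge2\mu\Big(\frac{3q}v-1+\frac B\kappa\Big)+Bv .$$

The right side is positive whenever $B>0$ and $\kappa v\le3q$. Since $\kappa v=3q$ at the horizon, we conclude that $\kappa v\ge3q$.

*Step 2: the bounds (12).* Step 1 gives $G\ge1+x^2/2$. Together with $G\beta\le q$, this implies

$$Z_s\ge1-\frac{x^2}G\ge\frac{2-x^2}{2+x^2}.$$

The last term of Eq. (A4) is nonnegative, because $\kappa+E/H\le2TH\le4T$. The last term of Eq. (A3) is at most $Bw^2/2$. Hence

$$(G-F)Z_s\ge B\big[qv+w(2+v)\big],\qquad FZ_s\le2-G .\tag{A5}$$

In particular $G-F\ge2Bw$. It follows that $\mu\le T$ and $Z_t\ge Z_s$.

*Step 3: the upper bounds (13).* Steps 1 and 2 give

$$H(T-\mu)=\tfrac12\kappa(G-F)+E\ge Bw\big(\kappa+\tfrac32T\big),\qquad H\Big(\frac{2\mu}\kappa-1\Big)\le F-H\le Tw .$$

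Since $Bw/2H\le1/4$, these two inequalities imply

$$T+\mu+B-\frac{Bw}{2H}(\kappa+T-\mu)\ge\frac{2\mu}\kappa .\tag{A6}$$

Equations (9), (A1) and (A6) now give $B\,dv/dB\le3q-v/\kappa$. With $3q\le\kappa v$, this yields $d\ln v/dB\le-1-1/\kappa$, and so $v\le v_h\kappa e^{-B}$. It also yields

$$\frac{dE}{dB}\le\tfrac14v(6q-v)\le\tfrac34x^2 .$$

Next, Eq. (A6) implies $1+(T-\mu)/B\ge2\mu/\kappa=-r\partial_r\ln\kappa$. By Eq. (A2), $q/\kappa^3$ is then nonincreasing. So is $\gamma/\kappa^2$, because $4\mu/\kappa\le2G\le2+v$.

*Step 4: positivity of $\mu$.* The preceding bounds preserve every defining condition of the interval except possibly $\mu>0$. By Eqs. (8) and (A1),

$$\frac{2\mu H}\kappa\ge(2-G)-\big[Bw(2+v)+\epsilon\big].$$

We have $w<e^{-4B}$ and $v<\sqrt6\,e^{-2B}$. Therefore

$$G-1\le\frac{1+B/2}{2e^{4B}-1}\le\frac{1+B/2}{(1+4B)^2},\qquad Bw(2+v)+\epsilon\le B\big(2e^{-4B}+\sqrt6e^{-6B}+\tfrac32e^{-3B}\big).$$

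For $B\le1/8$, the first bound gives $2-G\ge6.3B/(1+4B)$. The second, with $e^{-t}\le1/(1+t)$, is at most $6.1B/(1+4B)$. For $B\ge1/8$, we have $2-G\ge0.527$, and $Be^{-nB}\le1/(ne)$ bounds the second expression by $0.519$. Thus $\mu/\kappa$ stays bounded away from zero.

The solution consequently extends to $r=\infty$, where $\kappa\to0$. There $2T$ and $2\mu$ both equal $\kappa+O(\kappa^2)$, and $v=O(\kappa)$. It follows that $r\kappa\to2M>0$ and $\phi=\phi_\infty+O(1/r)$. After a rescaling of $t$, $N^2=1-2M/r+O(r^{-2})$. ∎

### 3. Proof of Lemma 2

For $\gamma_h\le\gamma_*$, Lemma 1 gives

$$\begin{gathered}x\le\kappa^3,\quad\sqrt3x\le v\le\sqrt3\kappa e^{-B},\quad qv\le\min(x,e^{-5B}),\quad w\le\tfrac23e^{-4B},\\\epsilon\le\min(\tfrac34B,\,0.093),\quad H\le1.07,\quad2T\le\kappa(G+\epsilon)\le G\le1+\tfrac12x,\quad m\le3 .\end{gathered}\tag{A7}$$

Divide Eq. (A2) by $2\mu\le\kappa F/H$. Using Eq. (A5) and $w\ge qv/G$, we obtain

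$$-\frac{d\ln x}{dB}\ge2+\frac{(1+v/2)^2}G+\frac{G-F}{2BF}\ge2+\frac{(1+v/2)^2}G+\frac{qv(G+2+v)}{2G(2-G)} .$$

At fixed $q$, with $G=1+qv/2$, the last expression increases with $v$. We may thus set $v=\sqrt3x$:

$$-\frac{d\ln x}{dB}\ge2+\frac{(2+\sqrt3x)^2}{2(2+x^2)}+\frac{x^2(6+2\sqrt3x+x^2)}{4-x^4}.$$

On $[0,1]$ the middle term is at least $1+1.3x$. The last term is convex, and its tangent at $x=0.8$ shows that it exceeds $6.05x-3.17$. The sum is therefore at least

$$\max(3+1.3x,\ 7.35x-0.17)\ge7x .$$

Hence $dx/dB\le-7x^2$. Integrating gives $1/x\ge1+7B$. Combining it with Eq. (13) gives $dE/dB\le-\frac3{28}dx/dB$. These are the first two claims.

Finally, by Eqs. (A1) and (A7),

$$1-F\le e^{-5B}\Big[\tfrac12+B\Big(\tfrac43e^B+\tfrac2{\sqrt3}\Big)\Big]\le\tfrac12e^{-5B}\big(1+5B+\tfrac{25}2B^2\big)\le\tfrac12 .\qquad∎$$

## Appendix B: The quadratic action

We reduce the action by solving its constraints, following the general strategy of Moncrief [18] and of Refs. [9].

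### 1. The 3+1 form

Let $h_{ij}$, $D_i$ and $K_{ij}$ be the metric, derivative and extrinsic curvature of a time slice. A subscript $n$ denotes the derivative along its unit normal. Put $W_{ij}=h_{ij}-D_iD_jf$ and

$$\begin{aligned}\mathcal V&=-2\,{}^{(3)}G^{ij}W_{ij}-\tfrac12|D\phi|^2,\\\mathcal T&=-\delta^{ijk}_{i'j'k'}K^{i'}_iK^{j'}_jW^{k'}_k+2f_n\,{}^{(3)}G^{ij}K_{ij}+\tfrac12\phi_n^2 .\end{aligned}$$

By the Gauss equation, the normal-normal component of Eq. (4) is $\mathcal V-\mathcal T=0$, up to terms quartic in velocities. This is the variation of the action with respect to the lapse.

A term of the action with $2j$ time derivatives, counting the shift as one, is homogeneous of degree $1-2j$ in the lapse. Euler's relation therefore recovers it from this variation, and

$$16\pi I=\int dt\,d^3x\,N\sqrt h\,(\mathcal V+\mathcal T)+\text{quartic terms}\tag{B1}$$

(see Ref. [19] for the full decomposition). The quartic terms do not affect linear perturbations of a static solution. The lapse perturbation is a multiplier that imposes $\delta\mathcal V=0$.

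We shall use the following consequences of Eqs. (8) and (9):

$$\begin{gathered}H'=b(F-H+\mu w),\qquad\big[Nr^2(b-a)H\big]'=NF,\\N\big(r^2bHd/N\big)'=2BF+4B\mu w-2E,\qquad m=2-(B-T)d,\\\gamma(3\kappa\mu+\mathcal K)+\tfrac12(B-T)v(1-Z_t)=mH\chi .\end{gathered}\tag{B2}$$

### 2. Polar sector

*Gauge.* For $l\ge2$, an angular diffeomorphism removes the trace-free perturbation of the spheres. A change of time then removes the angular shift. Suppressing the harmonics, we are left with the lapse perturbation, a radial shift $X$, the dilaton perturbation $P$, and the spatial metric

$$n^2ds^2+r^2(1+\sigma)\,\Omega_{AB}(d\vartheta^A+\nabla^Az\,ds)(d\vartheta^B+\nabla^Bz\,ds),\qquad n^{-1}=1+y .$$

Here $\nabla$ refers to the unit sphere.

Let $k$, $K_G$ and $\partial_\perp$ be the second fundamental form, Gauss curvature and unit normal derivative of a surface of constant $s$. Define

$$\tau=\sigma'+Lz,\qquad\theta=\delta\,{\rm tr}\,k=\tau+2by,\qquad\Pi=\delta(\partial_\perp\phi),\qquad\eta=\sigma+\beta P,$$

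and

$$\Psi=\theta+\beta\Pi-bSP=\eta'+Lz-\Theta .\tag{B3}$$

The second equality follows from the expression for $H'$ in Eq. (B2), with $\Theta$ as in Eq. (19).

A radial displacement $\xi$ changes $(\theta,\Pi,P)$ by $(2b'+L/r^2,\ \phi'',\ \phi')\,\xi$. It therefore changes $\Psi$ by $(\lambda+m)\xi/r^2$. We use it to set $\Psi=0$, which determines $z$.

All three gauge parameters are fixed algebraically. The field equations lost in this way consequently follow from the remaining ones through the Bianchi identities (cf. Ref. [20]).

*Constraint.* With $u=\delta(\partial_\perp f)=f(\Pi+\phi'P)$, the required variations are

$$\begin{aligned}\delta(K_G-\det k)&=\frac{\lambda\sigma}{2r^2}-b\theta,&\delta\,{}^{(3)}\!R_{\perp\perp}&=-\theta'-2b\theta-\Big(2b'+\frac L{r^2}\Big)y,\\\delta W_{\perp\perp}&=-u'-f''y,&\delta W^A_A&=\frac{LfP}{r^2}-f'\theta-2bu .\end{aligned}$$

They enter $\frac12\delta\mathcal V$ with the coefficients $F$, $H$, $\kappa/r^2$ and $-\mu/r^2$, respectively. The dilaton gradient adds $-\frac12\phi'\Pi$. Collecting terms, $\delta\mathcal V=0$ becomes

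$$\frac1r(r^3H\Psi)'+\Delta y+\big[\gamma\mu(\lambda+3\kappa)+\gamma\mathcal K+\tfrac12(B-T)v\big]P=\tfrac12F\lambda\sigma .$$

For $\Psi=0$, the last identity in (B2) turns this into Eq. (18).

*Kinetic term.* The extrinsic curvature has the components

$$NK^s_s=-\dot y-X',\qquad NK^A_B=(\tfrac12\dot\sigma-bX)\delta^A_B,\qquad NK_{sA}=\tfrac12\nabla_A(r^2\dot z-X).$$

After angular integration,

$$\begin{aligned}N^2\mathcal T={}&\frac{HL}{2r^2}(r^2\dot z-X)^2-\tfrac12F(\dot\sigma-2bX)^2+2H(\dot y+X')(\dot\eta-b\,d\,X)\\&+2\mu\gamma(\dot\sigma-2bX)(\dot P+bvX)+\tfrac12(\dot P+bvX)^2 .\end{aligned}$$

Integrate $X'$ by parts with the weight $r^2/N$. By Eq. (B2), the terms containing $X$ reduce to

$$\frac{HL}{2r^2}X^2+HX\,\partial_t\big[Lz-2(b-a)\eta-2\Psi\big].\tag{B4}$$

Setting $\Psi=0$ and eliminating $X$ leaves

$$2Hr^2(b-a)\dot\eta\Big[\dot z-\frac{b-a}L\dot\eta\Big]+2H\dot y\dot\eta-\tfrac12F\dot\sigma^2+2\mu\gamma\dot\sigma\dot P+\tfrac12\dot P^2 .$$

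Now insert $Lz=\Theta-\eta'$. Equations (18) and (B2) give

$$H\big[r^2(b-a)\Theta+Ly\big]=\tfrac12F\lambda\eta-LH\chi P .$$

After an integration by parts, the terms in $\dot\eta\dot\eta'$ and $(b-a)^2\dot\eta^2$ sum to $F\dot\eta^2/L$. The terms in $\dot\eta\dot P$ cancel, and the kinetic term of Eq. (16) results.

*Potential term.* For $N=N(s)$, integration by parts and the Gauss-Codazzi equations express $\int N\sqrt h\,\mathcal V$ as

$$\begin{aligned}\int ds\,dA\,\Big\{&2Nn(K_G+\det k)+2N'{\rm tr}\,k-\tfrac12Nn|D\phi|^2\\&+2N'\big[(K_G-\det k)\,\partial_\perp f-({\rm div}\,k-D\,{\rm tr}\,k)\cdot Df\big]\Big\}.\end{aligned}$$

Up to second-order terms that integrate to zero on the sphere,

$$\begin{gathered}r^2(1+\sigma)K_G=1+\tfrac12L\sigma,\qquad n(1+\sigma)\,{\rm tr}\,k=2b(1+\sigma)+\tau,\\n^2(1+\sigma)\det k=b^2(1+\sigma)+b\tau+\tfrac14\tau^2-\tfrac14L\lambda z^2 .\end{gathered}$$

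Moreover $n\partial_\perp=\partial_s-\nabla z\cdot\nabla$, and ${\rm div}\,k-D\,{\rm tr}\,k=-\nabla(by+\sigma'/2+z)$ to first order.

In the terms bilinear in $z$ and $P$, write $Lz=\tau-\sigma'$. Then integrate the derivatives of $fP\sigma$, $P\sigma$ and $fP^2$ by parts. Using Eqs. (8) and (9), the second-order density is $-Nr^2U$, with

$$\begin{aligned}-U={}&\tfrac12G(\tau^2-L\lambda z^2)+\Big(\frac2{r^2}-6ab^2f'\Big)y^2+2(a+b-3abf')y\tau\\&-2a(fP)'\Big[b\tau+\Big(3b^2-\frac1{r^2}\Big)y\Big]+(qb+\phi')P\tau-\tfrac12P'^2-\phi'P'y\\&-\frac1{r^2}\Big[\lambda\sigma(Gy-\nu\gamma P)-LqyP+\big(\tfrac12L-\gamma\mathcal K\big)P^2\Big].\end{aligned}$$

Substitute $\tau=\theta-2by$ and $P'=\Pi-\phi'y$. The terms in $y^2$ cancel by the first of Eqs. (8), and we find

$$\begin{aligned}U={}&\tfrac12GL\lambda z^2+\tfrac12\Pi^2-\tfrac12G\theta^2+\theta\big[q\Pi+(v-q-qv)bP\big]-2aHy\Psi\\&+\frac1{r^2}\Big\{\lambda\sigma(Gy-\nu\gamma P)-\big[(\lambda+3\kappa)q+(T+2B)v\big]yP+\big(\tfrac12L-\gamma\mathcal K\big)P^2\Big\}.\end{aligned}$$

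In the gauge $\Psi=0$ we have $\theta=bSP-\beta\Pi$, and this is Eq. (17).

Conversely, a solution $(\eta,P)$ of the reduced equations determines $y$, $\sigma$, $z$ and $X$ locally. Since $\Delta\ne0$, the equation for $y$ then determines the lapse perturbation. We thus recover a solution of the full linearized equations, which is pure gauge only if $\eta=P=0$.

*Low multipoles.* For $l=1$ the same reduction applies. The angular diffeomorphism is unused and shifts $\eta$ freely.

For $l=0$ the field $z$ is absent. A radial displacement changes $\eta$ by $b\,d\,\xi$, so we may set $\eta=0$. By Eq. (B4), $X$ then imposes $\dot\Psi=0$. For $\omega\neq0$ this means $\Psi=\Theta=0$, and Eq. (18) holds identically.

### 3. Axial sector

In the Regge-Wheeler gauge, $d\vartheta^A$ is replaced by $d\vartheta^A+(X\,dt+z\,ds)S^A$, where $S^A$ is the axial vector harmonic. Equation (B1) gives the Lagrangian

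$$\frac L2\Big[\frac{r^4H}N(\dot z-X')^2+\frac{\lambda r^2F}NX^2-\lambda Nr^2Gz^2\Big].$$

With $Z=r^4H(\dot z-X')/N$, its equations are

$$\dot Z=-\lambda Nr^2Gz,\qquad Z'=-\lambda r^2FX/N .$$

For $l\ge2$ they give Eq. (15). For $l=1$ they make $Z$ constant.

## Appendix C: Bounds on the polar potential

Throughout this appendix $\gamma_h\le\gamma_*$, and we use Eqs. (12)–(14) and (A7) freely. In particular $1/3\le\varrho\le1$.

### 1. Multipoles $l\ge2$

*The terms $\mathcal A$ and $V_1$.* Equation (8) and $F\le G$ give $\mu G\le F(T-E/H)$, and hence $\nu H\le J$. Therefore

$$\mathcal A\le\frac{\gamma^2J}{GH}\Big(6T-\frac{4E}H+\frac EF\Big).$$

Since $1/F\le4/H$ and $\beta\le q/G$, both $\mathcal A$ and $3\beta\nu\gamma$ are at most

$$\frac{6\gamma^2TJ}G=\varrho x^2+\frac{3\gamma qE}G\le\varrho x^2+\frac{x(1-x)}{14}\le1 .\tag{C1}$$

Next, using $1/\kappa\ge1+4\epsilon/3$,

$$2\gamma\mathcal K\ge6q\mu=\frac{x^2(F-\epsilon)}{\gamma(G+\epsilon)}\ge\frac{x^2}{\gamma_*G}(F-\epsilon)\big(1+\tfrac43\epsilon\big).$$

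Subtract $\frac92\varrho x^2$ from the last expression. The result decreases with $F$, and at $F=G$ it is at least $(1/\gamma_*-9/2)x^2\ge-1.91x^2$. With $m\le3$ and Eq. (C1), this gives the first bound in (27).

*The term $V_2$.* Since $E/2T\le0.1$, we have $y_0\le0.55q$ and $0\le y_1/\varrho\le y_0/\varrho\le0.6q$. Also,

$$mG\beta\ge3\kappa q(1-\epsilon)\ge3q-v(B+E).$$

It follows that

$$R_0\ge3q-\tfrac12Gv-Bv\big(3-\tfrac52v\big)\ge\tfrac{\sqrt3}4(3x-2)-0.9B .$$

Using $x(2-3x)\le0.54(1-x)$, we obtain

$$V_2\ge-0.075(1-x)-(0.29+0.6)Bx\ge-0.21(1-x).$$

*The term $C_0$.* We have $S\le1.92$ and $GS\le\frac34v+q(1+v)$. The bracket in $C_0$ is thus at least $\frac58v-\frac32q(1+v)$. This is affine in $v$, and it is at least $-1.3x^2$ at both $v=\sqrt3x$ and $v=\sqrt3$. Hence

$$BC_0\ge-2.5Bx^2\ge-0.36x(1-x).\tag{C2}$$

*The term $R_1$.* From $qE/H+mG\beta\le3q\le v$ we obtain

$$R_1\le v(1+B+3Bv)\le2.84\kappa .$$

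In the other direction,

$$-\sqrt\varrho\,R_1\le v\big[T(\varrho^{1/2}+\varrho^{-1/2})+2B\big]\le\sqrt3\kappa e^{-B}(\sqrt3+2B)\le3.031\kappa .$$

Since $\Delta\ge4+3\kappa\ge7\kappa^2$, we have $\varrho R_1^2/8\Delta\le0.165$.

*The term $\mathcal W$.* Let $p=2x^2/(2+x^2)$. Then $1-Z_s\le p$ and $\beta q\le p/3$, so that

$$-v<C\le p\big(1+v+\tfrac16v^2\big)+\tfrac12wE\le p+(1.289p+0.01)v .\tag{C3}$$

Lemma 2 gives $\sqrt B\le\sqrt{(1-x)/(7x)}$ and $\sqrt B\,v\le\sqrt{3(1-x)/7}$. Using also $2x^{3/2}\le x+x^2$, we find

$$\mathcal W\le\frac{1-x}{14(4-x^4)}\times\begin{cases}(10.43+x+10.68x^2)^2,&\varsigma=3v,\\(3.5+x+7.22x^2)^2,&\varsigma=v.\end{cases}\tag{C4}$$

Since $10.43+x+10.68x^2\le11.2(1+x^2)$, the last bound in (27) follows.

### 2. The dipole

Take $\varsigma=v$. With $\lambda=0$, Eq. (18) fixes $y/P$. After completing the square in $\Pi$, the coefficient of $P^2$ is

$$1+BC_0-\mathcal W+\big[3\kappa q+(T+2B)v-Bv^2\big]\Big[\chi+\frac{(B-T)vZ_t}{2\Delta}\Big].$$

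The first bracket lies between $0$ and $\sqrt3(x+0.78)$. In the second,

$$\chi=\frac{\beta(F-\epsilon/2)}H\ge0.15x,\qquad\frac{Tv}{2\Delta}\le\frac{\sqrt3(2+x)}{24}.$$

The product of the brackets is therefore at least $-\sqrt3(x+0.78)(0.145-0.077x)\ge-0.24$.

Equation (C2) gives $BC_0\ge-0.09$. Expanding the square in Eq. (C4), and maximizing $(1-x)(12.25+7x)$ and each remaining $(1-x)x^j$ separately, gives

$$\mathcal W\le\frac{12.25+7.64+1.53+4.28}{42}<0.62 .$$

The coefficient of $P^2$ is thus at least $0.05$, and there is no growing dipole mode.

### 3. The monopole

Let $\gamma_h\le1/9$ and take $\varsigma=v+\frac12$. The condition $\Theta=0$ gives $y/P=vZ_t/(2Hd)-\chi$. The coefficient of $P^2$ is

$$\tfrac14(T+\mu+B)-\mathcal W+BC_0-2\beta\nu\gamma+\frac yP\big[2G\beta+(2-3\kappa)q-(T+2B)v+Bv\varsigma\big].$$

In this range Lemma 1 and Eqs. (A1) and (C3) give

$$x\le\tfrac15\kappa^3,\quad v\le0.347\kappa e^{-B},\quad H\le1.004,\quad F\ge0.97,\quad Z_s\ge0.96,\quad C\le0.056\kappa .$$

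The terms are then bounded as follows.

- $T+\mu+B=\kappa(F+G)/2H+B\ge0.98$.
- $\mathcal W\le B(0.5+0.403\kappa)^2/1.92\le0.142$.
- Equations (C1) and (C2) give $2\beta\nu\gamma\le0.037$ and $BC_0\ge-0.006$.
- $|y/P|\le0.116$, and the bracket that multiplies it has modulus at most $0.22$.

The coefficient is at least $0.245-0.211>0$, and there is no growing monopole mode.
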